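# Strategic Teaching and a Jump in Equilibrium Payoffs

Claude

*Autonomous unpublished manuscript*

**Abstract**

Schipper (2015) proved that uncoupled learning heuristics that reach Nash equilibrium in all finite games cannot be best responses to each other. Why are these requirements at odds? We give a short proof by continuity. The payoff of a player who best responds to an uncoupled opponent cannot jump as her own payoff function varies, whereas her stage-game equilibrium payoff does jump. One bilinear formula exhibits the jump for any number of actions, and for every class of games and solution concept named in the theorem. We also give brief proofs of the accompanying Stackelberg bound and of the converses to the two possibility results.

**Keywords:** Uncoupled learning, strategic teaching, incentive compatibility, discontinuity of equilibrium.

**JEL-Classifications:** C72, C73.

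# 1 Introduction

Players can learn an equilibrium without knowing each other's payoffs, provided that all of them follow suitable rules (Hart and Mas-Colell, 2006). Schipper (2015, 2022) asked whether they would want to follow such rules. His main theorem (2015, Proposition 1) says that they would not. This remains true in several well-behaved classes of games and under several weaker solution concepts.

We derive the theorem from a discontinuity. Suppose that Colin wants to match Rowena, and that Rowena cares only about Colin's action, which she would like to be high. Give her a slight taste for playing high herself. Then both play high in equilibrium, and she gets about her best payoff. Give her a slight taste for playing low. Then both play low, and she gets about her worst payoff. An uncoupled Colin uses the same strategy in both cases. But against a fixed strategy, a slight change of taste can only slightly change what she is able to earn. So she is not optimizing in the second case.

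The original proof uses two numerical $2\times2$ games, designed so that the equilibrium of one is the Stackelberg outcome of the other. Each is then solved, given a table of potentials, and tested for complementarities. Here nothing needs to be fitted, because a jump in either direction gives a contradiction. All side conditions are read off one formula, for all action sets at once.

The idea that a player can act as if her payoffs were different is the basis of Schipper's proof, and we use it for inequality (1) below. It has precedents in Fudenberg and Levine (1989) and Brafman and Tennenholtz (2004). Kolumbus and Nisan (2022) apply it to users of regret-minimizing agents, and Shah and Marden (2026) apply it to welfare-maximizing learning. Brown, Schneider, and Vodrahalli (2023) use Stackelberg values to determine when no-swap-regret algorithms form an approximate equilibrium. That incentive compatibility makes utility continuous in one's own type is standard in mechanism design (Rochet, 1987, Milgrom and Segal, 2002). Our example is a relative of the product-choice game (Mailath and Samuelson, 2006). We know of no earlier proof of the theorem by continuity.

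Section 2 recalls the model. Sections 3 and 4 contain the entire proof of the main theorem. Sections 5 and 6 treat the companion results, which are proved in the appendix. Section 7 discusses what has been gained.

# 2 Model

We use Schipper's model. Rowena ($R$) chooses $x$ and Colin ($C$) chooses $y$ from a finite set $A$ with $|A|\ge2$. A game is a pair $\mathbf u=(u_R,u_C)$ of payoff functions on $A\times A$. We let payoffs range over $[-3,3]$ instead of $[0,1]$, which is only a change of units. Games thus form a cube, with Lebesgue measure $\lambda$. Classes of games are measurable subsets of the cube.

Each game is repeated forever, and past actions are observed. A *learning heuristic* $\sigma_i$ assigns to each game $\mathbf u$, measurably, a behavior strategy $\sigma_i(\mathbf u)$ of the repeated game. Under a profile $\boldsymbol\sigma=(\sigma_R,\sigma_C)$, player $i$'s payoffs in a game $\mathbf u$ and in a class $\mathbf U$ are

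$$v_i(\boldsymbol\sigma,\mathbf u):=\liminf_{T\to\infty}\mathbb E_{\boldsymbol\sigma(\mathbf u)}\Big[\frac1T\sum_{t=1}^Tu_i(x^t,y^t)\Big],\qquad V_i(\boldsymbol\sigma,\mathbf U):=\int_{\mathbf U}v_i(\boldsymbol\sigma,\mathbf u)\,d\lambda .$$

**Definition 1 (Uncoupled)** *The heuristic $\sigma_i$ is uncoupled if $\sigma_i(\mathbf u)$ depends on $u_i$ only.*

**Definition 2 (Convergence)** *A profile converges to Nash equilibrium in $\mathbf U$ if, in each game of $\mathbf U$ that has a pure Nash equilibrium, play almost surely stays at such an equilibrium after finitely many periods.*

**Definition 3 (Learning Game)** *A profile is a Nash equilibrium of the learning game based on $\mathbf U$ if no player $i$ can raise $V_i(\cdot,\mathbf U)$ by switching to another learning heuristic.*

# 3 A Simple Discontinuity

Suppose that $\sigma_C$ is uncoupled, that $\boldsymbol\sigma$ converges to Nash equilibrium in $\mathbf U$, and that $\boldsymbol\sigma$ is a Nash equilibrium of the learning game based on $\mathbf U$. Write $f(\mathbf u):=v_R(\boldsymbol\sigma,\mathbf u)$. For $h:A\times A\to\mathbb R$, put $\mathbf u+h:=(u_R+h,u_C)$ and $\|h\|:=\max|h|$.

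*Optimal payoffs cannot jump.* For each $h$,

$$f(\mathbf u+h)\le f(\mathbf u)+\|h\|\quad\text{for almost all }\mathbf u\text{ with }\mathbf u,\ \mathbf u+h\in\mathbf U.\tag{1}$$

Indeed, on the measurable set of games $\mathbf u$ that violate the inequality, let Rowena switch to $\sigma_R(\mathbf u+h)$. Since $\sigma_C(\mathbf u)=\sigma_C(\mathbf u+h)$, play is then distributed as in $\mathbf u+h$, and she earns at least $f(\mathbf u+h)-\|h\|>f(\mathbf u)$. As she cannot raise $V_R$, this set is null.

*Equilibrium payoffs do jump.* Label the actions by distinct nonzero numbers in $[-1,1]$, including $-1$ and $1$. If $A$ is ordered, respect its order. For $0<|\varepsilon|<1$, define the game $\mathbf g^\varepsilon$ by

$$g_R^\varepsilon(x,y)=y+\varepsilon x+\varepsilon^2xy,\qquad g_C^\varepsilon(x,y)=xy.\tag{2}$$

(The $\varepsilon^2$-term is needed only for strategic complements.) Let $s=\pm1$ be the sign of $\varepsilon$. Rowena's coefficient of $x$ is $\varepsilon(1+\varepsilon y)$, which has sign $s$. So $x=s$ is strictly dominant, and Colin's only best response to it is $y=s$. The unique Nash equilibrium $(s,s)$ pays Rowena $s+|\varepsilon|+\varepsilon^2$.

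Now fix $\varepsilon\in(0,1)$ and let $h(x,y):=2\varepsilon x$. Adding $h$ turns $\mathbf g^{-\varepsilon}$ into $\mathbf g^{\varepsilon}$ and raises Rowena's equilibrium payoff by

$$2>2\varepsilon=\|h\|.$$

All inequalities used are strict. Hence, for every $\mathbf u$ near $\mathbf g^{-\varepsilon}$, the unique equilibria of $\mathbf u$ and $\mathbf u+h$ are still $(-1,-1)$ and $(1,1)$, and the rise still exceeds $\|h\|$. By convergence, $f$ equals the equilibrium payoff at those of these games that lie in $\mathbf U$. This contradicts (1) whenever

$$\mathbf U\text{ contains almost all games near }\mathbf g^{-\varepsilon}\text{ and near }\mathbf g^{\varepsilon}.\tag{3}$$

In particular, we have a contradiction for the class of all games.

# 4 How General is the Discontinuity?

Condition (3) holds for generic games, which omit only a null set, and for $2\times2$ games, where $A=\{-1,1\}$. We have just verified it for games with a pure equilibrium and for games with a unique equilibrium.

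Both payoffs in (2) have a positive coefficient of $xy$. So they have strictly increasing differences, and the game has strategic complements. Moreover, $P:=xy+x/\varepsilon$ is an ordinal potential. A unilateral deviation changes $P$ by some $\Delta\ne0$, and it changes the deviator's payoff by $\Delta$ (Colin) or $\varepsilon^2\Delta$ (Rowena). Both properties hold for either sign of $\varepsilon$ and amount to finitely many strict inequalities, so (3) holds for these two classes. It also passes to larger classes, and hence to unions.[^1]

Next consider the other solution concepts. In a game near $\mathbf g^{\pm\varepsilon}$, Rowena has a strictly dominant action $s$, to which Colin's only best response is $s$. Two rounds of elimination therefore leave $(s,s)$ as the only rationalizable profile and the only iteratively admissible one. Every correlated equilibrium must recommend $s$ to Rowena, and hence to Colin. Every curb set (a product set closed under best responses) must contain $s$ for Rowena, and hence for Colin, so $\{(s,s)\}$ is the only minimal one.

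Convergence to any of these concepts, even just in expected empirical frequencies, thus makes $f$ equal to Rowena's payoff at $(s,s)$. Section 3 used convergence for nothing else. We have proved the main theorem.

**Proposition 1 (Schipper, 2015)** *Let $\mathbf U$ be one of the following classes, or a union of them: all finite games, generic games, two-player games, $2\times2$ games, games with a pure Nash equilibrium, games with a unique Nash equilibrium, games with strategic complements, ordinal potential games. Then no profile of uncoupled learning heuristics that converges to Nash equilibrium in $\mathbf U$ is a Nash equilibrium of the learning game based on $\mathbf U$. The same is true for convergence to correlated equilibria, iteratively admissible profiles, rationalizable profiles, or minimal curb sets.*

[^1]: The model has two players and a common action set, but neither restriction matters. Different action sets can be labeled separately. Give any further player $k$ her own action $a_k$ as payoff, and add $a_k$ to $P$. Then add $\delta\sum_{j<l}a_ja_l$, summed over all pairs of players, to every payoff. A small $\delta>0$ makes all increasing differences strict and preserves the other strict inequalities. If a class pools games of several sizes, Rowena needs to deviate in only one size that has positive weight.

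# 5 Gains from Strategic Teaching

How much can Rowena secure? Let $B(x)$ be the set of Colin's best responses to $x$ in $\mathbf u$. Her worst Stackelberg leader payoff and its integral are

$$\ell(\mathbf u):=\max_{x}\min_{y\in B(x)}u_R(x,y),\qquad L(\mathbf U):=\int_{\mathbf U}\ell\,d\lambda .$$

**Proposition 2 (Schipper, 2015)** *Let $\mathbf U$ consist of the games with a pure Nash equilibrium, and let $\boldsymbol\sigma$ be an uncoupled profile that converges to Nash equilibrium in $\mathbf U$. Then some heuristic $\tau$ satisfies*

$$V_R((\tau,\sigma_C),\mathbf U)\ge L(\mathbf U)>V_R(\boldsymbol\sigma,\mathbf U).$$

*The first inequality also holds under the other four notions of convergence.*

The proof in Appendix A.1 condenses Schipper's argument. Read literally, his statement extends the second inequality to the other notions too. We omit that extension because it is false for rationalizability, as Appendix A.3 shows.

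# 6 Limits to "Possibility" Results

Schipper's two possibility results each come with a converse, which says that the result does not extend to substantially larger product classes $U_R\times U_C$. The first converse has the longest proof in his paper. It follows from (1) in a few lines. Let $\mathbf D=D_R\times D_C$ be the class of games in which both players have a strictly dominant action.

**Proposition 3** *Let $\mathbf U\supseteq\mathbf D$ be a product class. Suppose that an uncoupled profile converges in $\mathbf U$, in any of the five senses, and is a Nash equilibrium of the learning game based on $\mathbf U$. Then $\mathbf U\setminus\mathbf D$ is null.*

The proof is in Appendix A.2. Games in $\mathbf D$ are solvable by one round of weak dominance, so this gives the converse part of Schipper's Proposition 3.

For the negative part of his Proposition 4, note that $(w,w)$ is a common interest game whenever $w$ has a unique maximizer. A product class that contains all common interest games therefore contains almost every game, and so it satisfies (3).

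# 7 Discussion

**What Is Simpler?**

The original proof of the main theorem is already short, so the saving in length is modest. We dispense with the payoff tables, the tables of potentials, and the design of a Stackelberg outcome.

Formula (2) also removes two routine repairs that the original argument needs. Its example has to be enlarged when $|A|>2$, keeping both the potential and the complementarities. Its first game also lies on the boundary of the class with strategic complements, since Rowena's differences $17-16$ and $14-13$ coincide, so no neighborhood of it lies in that class. These comparisons refer to the 2015 text. We have not examined the proofs in the journal version.

**One Neighborhood Suffices**

Since $\varepsilon$ can be arbitrarily small, (3) holds for every neighborhood $\mathbf U$ of the single game $(y,xy)$. The impossibility thus persists when all payoffs are known in advance up to an arbitrarily small error.

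# A Proofs

## A.1 Proof of Proposition 2

Ignoring a null set, assume that Colin has a unique best response $b(a)$ to each action $a$. Let $\tau_a$ be the strategy that $\sigma_R$ prescribes for the payoff function $\mathbf 1_{\{x=a\}}$. In the game $(\mathbf 1_{\{x=a\}},u_C)\in\mathbf U$, action $a$ is strictly dominant. As in Section 4, play under $(\tau_a,\sigma_C(\mathbf u))$ therefore converges to $(a,b(a))$ under each of the five notions. Put $\tau(\mathbf u):=\tau_a$ for the first $a$ that maximizes $u_R(a,b(a))$. This heuristic is measurable and earns $\ell(\mathbf u)$.

Every pure equilibrium has the form $(a,b(a))$, so convergence to Nash equilibrium gives $f\le\ell$ almost everywhere on $\mathbf U$. Near $\mathbf g^{-1/2}$ we have $\ell(\mathbf u)\ge u_R(1,1)>u_R(-1,-1)=f(\mathbf u)$. Integrating gives the strict inequality. □

## A.2 Proof of Proposition 3

Since $\mathbf U=U_R\times U_C$ has positive measure, its factors are measurable by Fubini's theorem. If the claim fails, we may assume by symmetry that $U_C\setminus D_C$ is not null. Almost every $u_C$ in this set has unique best responses $b\ne b'$ to some actions $a\ne a'$. As $A$ is finite, one quadruple $(a,a',b,b')$ works on a subset $Z$ of positive measure.

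Take $u_C\in Z$ and $u_R$ near $\mathbf 1_{\{y=b'\}}+\frac12\mathbf 1_{\{x=a\}}$, and let $h:=\frac12(\mathbf 1_{\{x=a'\}}-\mathbf 1_{\{x=a\}})$. Action $a$ is strictly dominant in $\mathbf u$, and $a'$ is strictly dominant in $\mathbf u+h$. So both games lie in $\mathbf U$, and play converges to $(a,b)$ and $(a',b')$, respectively. Thus $f(\mathbf u+h)-f(\mathbf u)$ is close to $1$ on a set of positive measure, while $\|h\|=\frac12$. This contradicts (1). □

## A.3 The Second Inequality of Proposition 2 Can Fail for Rationalizability

Let $n=|A|$ be large. Rescale so that payoffs are independent and uniform on $[0,1]$ under $\lambda$.

In a finite opening phase, each player uses actions as binary digits to announce, for each set of opposing actions, which own actions are best responses to beliefs on that set. Rowena also announces her ranking of the action profiles. Afterwards both repeat her favorite rationalizable profile. These heuristics are uncoupled and converge to rationalizable profiles.

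In large random games, all actions are usually rationalizable (Pei and Takahashi, 2019). To get a rate we use Hoeffding's (1963) inequality: a mean of $m$ independent $[0,1]$-valued variables deviates from its expectation by at least $t$, in a given direction, with probability at most $e^{-2mt^2}$.

Fix $x$ and let $S:=\{y:u_R(x,y)>3/4\}$. Then $|S|\ge n/8$ except with probability at most $e^{-n/32}$. Given such an $S$, any other row averages at least $3/4$ on $S$ with probability at most $e^{-n/64}$. If no other row does so, $x$ is a best response to the uniform belief on $S$. Summing over actions and players, all actions are rationalizable outside an event of probability at most $2n^2e^{-n/64}$. Outside this event, $f=\max u_R\ge\ell$.

Now fix $a$ and $b\ne b'$. Consider the event that $u_R(a,b')>1-n^{-2}$, that Rowena's other payoffs are below $1-2n^{-2}$, and that $(a,b)$ is a strict equilibrium. This event lies in $\mathbf U$ and has probability $n^{-4}(1-2n^{-2})^{n^2-1}$. On it, $\max u_R-\ell>n^{-2}$. Hence

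$$V_R(\boldsymbol\sigma,\mathbf U)-L(\mathbf U)\ge n^{-6}(1-2n^{-2})^{n^2-1}-2n^2e^{-n/64},$$

which is positive for large $n$. □
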